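\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Obstructions to real intersection cohomology]{Obstructions to a local intersection cohomology for real algebraic varieties}
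\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goresky and MacPherson asked for a self-dual mod two intersection cohomology of real algebraic varieties which computes the cohomology of small resolutions. We show that no such theory is local, when resolutions are understood in terms of real points. The obstruction comes from an explicit fourfold singularity with two real forms, whose small resolutions have as exceptional fibres a point and a circle. The second of these is a polynomial map of degree three. Using only birational maps, we show that locality and duality are incompatible, already for threefolds, in any theory invariant under normalisation and birational homeomorphisms. We also show that van Hamel's ungraded real intersection cohomology has no natural grading compatible with duality.
\end{abstract}

\maketitle

\section{Introduction}

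Intersection cohomology restores Poincaré duality for a singular complex variety by a local construction. It is the cohomology of a Verdier self-dual complex of sheaves, which near any point depends only on the singularity there, and which is the pushforward of the constant sheaf along any small resolution \cite{GM2}. In 1984, Goresky and MacPherson \cite[Problem 7]{GM3} asked whether real algebraic varieties have a mod two theory which is self-dual and computes the cohomology of small resolutions. Totaro \cite{Totaro} raised the corresponding question for real analytic spaces.

Hone \cite{Hone} recently constructed a complex with these two properties, the real geometric extension. It is extracted from a resolution of the whole variety by the Krull-Schmidt theorem, and this leaves open whether there is a local solution, as there is over $\CC$. Our main result is that there is not. We use the following notion of small resolution, in which the usual conditions are imposed on real points.

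\begin{defi}\label{def:small}
Let $Y$ be a real variety of dimension $d$. A \emph{small resolution} of $Y(\R)$ is a morphism $f:X\to Y$ from a smooth real variety of dimension $d$ such that $X(\R)\to Y(\R)$ is proper, is a diffeomorphism over the smooth locus $Y^{sm}(\R)$, and satisfies
\[\dim\{y\in Y(\R):\dim f^{-1}(y)(\R)\geq i\}<d-2i\qquad\text{for all }i>0.\]
\end{defi}

By a \emph{theory in dimension $d$} we mean any assignment of a constructible complex $\I(Y)\in D^b_c(Y(\R),\F_2)$ to each $d$-dimensional real variety $Y$. We consider three properties of such an assignment.
\begin{enumerate}
\item[(D)] Duality: $\D\I(Y)\cong \I(Y)[d]$.
\item[(L)] Locality: $e^*\I(Y)\cong \I(Y')$ for every étale map $e:Y'\to Y$.
\item[(S)] Small resolutions: $\I(Y)\cong f_*\one_{X(\R)}$ for every small resolution $f$ of $Y(\R)$.
\end{enumerate}
An étale map is a local analytic isomorphism at each real point, so (L) holds for any construction which is local on real analytic spaces. We do not ask for any of these isomorphisms to be canonical.

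\begin{thm}\label{thm:main}
For $d\geq 5$, no theory in dimension $d$ satisfies \textup{(D)}, \textup{(L)} and \textup{(S)}.

More precisely, there is a real fivefold $Y$ which has small resolutions étale locally at all but finitely many of its real points, such that no constructible complex on $Y(\R)$ with the stalks prescribed by these resolutions is self-dual up to a shift.
\end{thm}

The singularities responsible are simple to write down. Let $Z_+$ be the variety of real $3\times 3$ matrices $M=(m_{ij})$ with
\begin{equation}\label{eq:Z}
\operatorname{rank}M\leq 1,\qquad m_{11}+m_{22}=m_{33}^2,
\end{equation}
and let $Z_-$ be the variety of Hermitian matrices satisfying the same conditions. These are two real forms of one complex fourfold, which is singular only at the origin.

\begin{thm}\label{thm:forms}
The space $Z_-(\R)$ has a small resolution whose fibre over the origin is a point. The space $Z_+(\R)$ has a small resolution whose fibre over the origin is a circle.
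\end{thm}

These fibres have Euler characteristics of different parity, and we will see that duality forbids such a change within an algebraic family. This also bears on Totaro's proposal \cite[\S5]{Totaro} to define Stiefel-Whitney numbers of singular spaces through a self-dual real intersection cohomology. The most basic of these numbers is the mod two Euler characteristic, and it loses its cobordism invariance.

\begin{cor}\label{cor:cobordism}
There is an algebraic family over the real line whose general members are compact four-dimensional real algebraic sets with one singular point, and have small resolutions by closed real analytic manifolds $N_t$, such that
\[\chi(N_t)\not\equiv\chi(N_{t'})\pmod 2\qquad\text{for general }t<0<t'.\]
\end{cor}

Definition \ref{def:small} does not require $f$ to be birational. Our resolution of $Z_+(\R)$ is an analytic isomorphism away from the origin, but it has degree three on complex points. Our second obstruction uses only proper birational maps. Call such a map a \emph{birational homeomorphism} if it is bijective on real points, and consider the following properties.
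\begin{enumerate}
\item[(N)] $\I(Y)\cong \nu_*\one_{X(\R)}$ if the normalisation $\nu:X\to Y$ has smooth source.
\item[(H)] $\I(Y)\cong f_*\I(Y')$ for every birational homeomorphism $f:Y'\to Y$.
\end{enumerate}
The first is a case of (S) under any definition of smallness. The second is a weak remnant of the topological invariance of intersection cohomology.

\begin{thm}\label{thm:birational}
For $d\geq 3$, no theory in dimension $d$ satisfies \textup{(D)}, \textup{(L)}, \textup{(N)} and \textup{(H)}.
\end{thm}

Hone asks for an intrinsic characterisation of his complex \cite[Question 5.1]{Hone}, by analogy with the stalk and costalk conditions which characterise intersection cohomology and parity sheaves. There is no characterisation of that kind.

\begin{cor}\label{cor:Hone}
Neither the real geometric extension $\mathscr{E}$ nor its Zariski-local variant $\mathscr{E}_{num}$ satisfies \textup{(L)} for threefolds. In particular, neither is characterised by conditions which are preserved under étale pullback.
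\end{cor}

The hypothesis (H) cannot be removed from Theorem \ref{thm:birational}.

\begin{prop}\label{prop:low}
For $d\leq 4$ there is a theory in dimension $d$ which satisfies \textup{(D)} and \textup{(L)}, and satisfies \textup{(S)} for those small resolutions which are proper birational morphisms.
\end{prop}

We do not know whether this proposition extends to $d\geq 5$. This case is not decided by either of our two obstructions, and we return to it in Section \ref{sec:questions}.

Our last result concerns the construction of van Hamel \cite{vH}, which retains locality and duality at the cost of the grading. Let $C_2$ act on $Y(\CC)$ by conjugation, and let $\eta$ generate $H^1(C_2,\F_2)$. His real intersection cohomology is the vector space
\[\mathscr{V}(Y):=IH^*_{C_2}(Y(\CC),\F_2)/(1-\eta).\]
For smooth $Y$ this is the total cohomology of $Y(\R)$, so one might hope that it has a hidden grading in general.

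\begin{thm}\label{thm:vH}
There is a real projective threefold $Y$, with one singular point and an automorphism $g$ of order three, such that $\mathscr{V}(Y)$ has no decomposition into $g$-stable subspaces $V^i$, $i\in\Z$, with $V^i\cong (V^{3-i})^\vee$ as representations. Thus van Hamel's groups have no grading which is natural for isomorphisms and compatible with Poincaré duality.
\end{thm}

\subsection{Comparison with the complex case}
Suppose that a proper birational resolution $f:X\to Y$ is small on \emph{complex} points, which is the condition used in \cite{Hone}. Then the fibre $F$ over a real point $y$ satisfies
\[\chi(F(\R))\equiv\chi(F(\CC))=\chi(\mathbf{IC}(Y(\CC),\F_2)_y)\pmod 2,\]
and the right side is a Zariski constructible function of $y$. Resolutions of this restricted kind therefore cannot produce a change of parity by themselves. Our results say that the obstruction appears once a theory is asked to respect maps which are small on real points, or merely birational maps which are homeomorphisms there.

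\subsection{Comparison to existing constructions}
McCrory and Parusiński \cite{MP1} define real intersection homology by local allowability conditions on semialgebraic chains. Their groups compute the homology of small resolutions, and are invariant under arc-symmetric homeomorphisms. In \cite{MP2} they show that these groups are not self-dual. They adapt Thom's proof that a boundary has even Euler characteristic, and find a surface which is a link and whose intersection Euler characteristic is odd. This is the closest precedent for our work, and the parity principle of Section \ref{sec:background} is a sheaf-theoretic form of their argument. Their example rests on a computation of their particular groups, so it leaves room for a different definition. What is new here is a supply of singularities on which the axioms alone force incompatible parities.

Hone's complex adapts the geometric extensions of \cite{HW} to real varieties. It satisfies (D), (N) and (H), and so does his Zariski-local variant. Hence étale maps cannot be replaced by open immersions in Theorem \ref{thm:birational}.

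Each of the three existing constructions thus lacks one feature of the complex theory: duality in \cite{MP1}, locality in \cite{Hone}, and the grading in \cite{vH}. Theorems \ref{thm:main} and \ref{thm:birational} show that one has to choose between the first two, and Theorem \ref{thm:vH} shows that the third cannot be restored.

\subsection{Summary of proof}
Theorems \ref{thm:main} and \ref{thm:birational} rest on the following observations, for a family of compact real varieties $Y_t$, each with one marked point outside which it is smooth.
\begin{enumerate}
\item A self-dual complex on the total space pushes forward to a self-dual complex on the line, whose general stalks have constant parity.
\item The parity of $\chi(Y_t(\R))$ is also generically constant.
\item The difference of these two parities records the stalk at the marked point.
\end{enumerate}
It remains to find families in which the axioms force this stalk to change parity. For Theorem \ref{thm:main} we join $Z_-$ to $Z_+$ by a quadratic twist. For Theorem \ref{thm:birational} we collapse a pair of lines in the projective plane and a circle in the sphere. These have the same complement, but when the curves are made imaginary, the lines leave one real point behind and the circle leaves none. Theorem \ref{thm:vH} is an equivariant parity count on the cone over an abelian surface.

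\subsection{Structure of this paper}
Section \ref{sec:background} fixes conventions and proves the parity principle. Section \ref{sec:construction} resolves the two real forms and proves Theorem \ref{thm:main}. Section \ref{sec:examples} treats birational homeomorphisms, low dimensions and van Hamel's groups. Section \ref{sec:questions} lists the questions which remain.

\section{Self-dual sheaves on real algebraic varieties}\label{sec:background}

\subsection{Conventions}
A real variety is an integral separated scheme of finite type over $\R$. We write $D^b_c(Y(\R),\F_2)$ for the bounded derived category of semialgebraically constructible sheaves, $\one$ for the constant sheaf and $\D$ for Verdier duality. All functors are derived, and we use the same letter for a morphism and its map on real points. Our references are \cite{KS} for sheaves and \cite{BCR} for semialgebraic sets. We use resolution of singularities \cite{Hironaka} freely.

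We call $K$ \emph{self-dual} if $\D K$ is isomorphic to a shift of $K$. This property is preserved by pushforward along a morphism which is proper on real points. If $T$ is a compact semialgebraic set, partitioned into connected strata $S$ on which $K$ is locally constant, then
\begin{equation}\label{eq:euler}
\chi(R\Gamma(T,K))=\sum_S\chi_c(S)\,\chi(K_{x_S}),\qquad x_S\in S.
\end{equation}
A statement holds for \emph{general} $t\in\R^m$ if it holds outside a proper algebraic subset.

\subsection{The parity principle}

\begin{lem}\label{lem:parity}
If $L\in D^b_c(\R^m,\F_2)$ is self-dual, then $\chi(L_t)$ has the same parity for all general $t$.
\end{lem}

\begin{proof}
Choose a semialgebraic Whitney stratification adapted to $L$. The complement of the strata of codimension at least two is connected, so it suffices to compare the two sides of a stratum of codimension one. Let $x$ be a point of such a stratum, and let $a,b$ be the Euler characteristics of the stalks on its two sides. For a small sphere $T$ around $x$ we have a triangle
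\[i_x^!L\to i_x^*L\to R\Gamma(T,L)\to.\]
By self-duality the first two terms have the same total dimension, so $\chi(R\Gamma(T,L))$ is even. The sphere $T$ is the union of two open hemispheres and an equator of even Euler characteristic. Hence $a+b$ is even by \eqref{eq:euler}.
\end{proof}

\begin{cor}\label{cor:parity}
Let $p:Y\to\A^m$ be a morphism of real varieties which is proper on real points, with a section $v$ over a nonempty Zariski open set $B$. Let $K$ be a self-dual complex on $Y(\R)$ whose stalks are one-dimensional at the real points of $p^{-1}(B)\setminus v(B)$. Then $\chi(K_{v(t)})$ has the same parity for all general $t$.
\end{cor}

\begin{proof}
For $t\in B(\R)$, base change and \eqref{eq:euler} give
\[\chi((p_*K)_t)=\chi(Y_t(\R))-1+\chi(K_{v(t)}).\]
The left side has generically constant parity by Lemma \ref{lem:parity}. Conjugation acts freely on $Y_t(\CC)\setminus Y_t(\R)$, so $\chi(Y_t(\R))\equiv\chi_c(Y_t(\CC))$ modulo two, and the latter number is generically constant.
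\end{proof}

\section{Construction of the counterexample}\label{sec:construction}

\subsection{The two real forms}
A rank one matrix is a product $xy^T$ of nonzero vectors, unique up to the action $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. Thus $Z_+\setminus\{0\}$ is the quotient by this free action of
\[V=\{(x,y)\in(\A^3\setminus 0)^2: x_1y_1+x_2y_2=x_3^2y_3^2\}.\]
This hypersurface is geometrically irreducible. It is smooth, since at a singular point we would have $x_1=x_2=y_1=y_2=0$ and $x_3y_3=0$. So $Z_+$ and $Z_-$ are fourfolds, smooth away from the origin. The origin is singular, with eight-dimensional tangent space. For these varieties, the inequality of Definition \ref{def:small} asks that the real fibre over the origin have dimension at most one. Theorem \ref{thm:forms} therefore follows from the next two propositions.

\begin{prop}\label{prop:minus}
The polynomial map
\[f_-:\CC^2=\R^4\to Z_-(\R),\qquad (z_1,z_2)\mapsto(|z_1|^2+|z_2|^2)\,(z_1,z_2,1)^T(\bar z_1,\bar z_2,1)\]
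is proper and bijective, and is a diffeomorphism away from the origin.
\end{prop}

\begin{proof}
The image satisfies \eqref{eq:Z}, and $f_-$ is proper because $m_{33}=|z_1|^2+|z_2|^2$. A Hermitian matrix of rank one is $\pm uu^*$ for some nonzero $u\in\CC^3$, and \eqref{eq:Z} reads
\[\pm(|u_1|^2+|u_2|^2)=|u_3|^4.\]
The sign is therefore positive and $u_3\neq0$. Setting $z_j=u_j/u_3=m_{j3}/m_{33}$, we get $|z_1|^2+|z_2|^2=|u_3|^2$, so this is a smooth inverse away from the origin.
\end{proof}

For $Z_+$ we identify $\R^3$ with $\CC\times\R$, and write $x=(a,p)$ and $y=(b,q)$. The equation of $V(\R)$ becomes
\[\re(\bar ab)=p^2q^2.\]
Let $S^1$ denote the affine conic whose real points are the unit complex numbers. Let $X_+$ be the quotient of $S^1\times\A^3$ by the free involution
\[(\omega,p,q,r)\mapsto(-\omega,-p,-q,r).\]
This is a smooth affine fourfold. No complex point of the conic is conjugate to its negative, so $X_+(\R)$ is the quotient of $S^1(\R)\times\R^3$ by this involution. Put
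\[\xi=r+iq^2,\qquad \zeta=i(p^2+r\xi)=-rq^2+i(p^2+r^2).\]

\begin{prop}\label{prop:plus}
The formulas $x=(\omega\xi,p)$, $y=(\omega\zeta,q)$ and $M=xy^T$ define a morphism $f_+:X_+\to Z_+$. On real points it is proper, its fibre over the origin is the circle $p=q=r=0$, and it is a diffeomorphism over the complement of the origin.
\end{prop}

\begin{proof}
We have $|\xi|^2=r^2+q^4$ and $|\zeta|^2=p^4+2p^2r^2+r^2|\xi|^2$, and expanding gives the two identities
\begin{align}
\bar\xi\zeta&=p^2q^2+ir(p^2+|\xi|^2),\label{eq:id1}\\
|\zeta|^2+q^4(|\xi|^2+2p^2)&=(p^2+|\xi|^2)^2.\label{eq:id2}
\end{align}
By \eqref{eq:id1} the matrix $M$ lies in $Z_+$. The involution changes the signs of both $x$ and $y$, so $f_+$ is well defined. The estimate
\[\|M\|^2=|x|^2|y|^2\geq(p^2+r^2+q^4)\big((p^2+r^2)^2+q^2\big)\]
shows that $f_+$ is proper on real points, and identifies the fibre over the origin.

To invert $f_+$ we use a slice for the scaling action. Consider the following functions on $V(\R)$:
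\[n=|a|^2+p^2,\qquad N=|b|^2+q^4(|a|^2+2p^2).\]
Both are positive, as $x$ and $y$ are nonzero. The action of $\lambda$ multiplies $N/n^2$ by $\lambda^{-6}$. Hence $\Sigma=\{N=n^2\}$ is a submanifold meeting each orbit of $\R_{>0}$ once, transversally, and
\[\Sigma/\{\pm1\}\to Z_+(\R)\setminus\{0\}\]
is a diffeomorphism. By \eqref{eq:id2}, our formulas for $x$ and $y$ define a map
\[\phi:S^1(\R)\times(\R^3\setminus 0)\to\Sigma,\]
and it suffices to give a smooth inverse to $\phi$.

Given a point $(a,p,b,q)$ of $\Sigma$, put $r=\im(\bar ab)/n$, and define $\xi,\zeta$ from $(p,q,r)$ as above. Then $|a|^2|b|^2=p^4q^4+r^2n^2$, so
\[|a|^2n^2=|a|^2N=p^4q^4+r^2n^2+q^4(n^2-p^4)=(r^2+q^4)n^2.\]
Thus $|a|^2=|\xi|^2$, and $n=p^2+|\xi|^2$. Now \eqref{eq:id1} gives $\bar ab=\bar\xi\zeta$, while \eqref{eq:id2} and $N=n^2$ give $|b|^2=|\zeta|^2$. The vector $(a,b)$ is nonzero, since otherwise $pq=0$ and one of $x,y$ would vanish. These three equalities therefore imply that $(a,b)=\omega(\xi,\zeta)$ for a unique unit complex number, namely
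\[\omega=\frac{a\bar\xi+b\bar\zeta}{|a|^2+|b|^2}.\]
In particular $(p,q,r)\neq0$. We have found a preimage $(\omega,p,q,r)$ which depends smoothly on the given point. It is the only one, because \eqref{eq:id1} forces the value of $r$.
\end{proof}

\begin{remark}
The inverse of $\phi$ is rational, while a general complex orbit meets the hypersurface $N=n^2$ in six points. So $f_+$ has degree three. Inverting it amounts to extracting the cube root of $N/n^2$, which is done uniquely over $\R$.
\end{remark}

\subsection{The family}
Let $\mathcal{Z}$ be the quotient of $Z_+\times\Gm$ by the free involution $(M,s)\mapsto(M^T,-s)$. It maps to $\Gm$ by $t=s^2$, with a section $v$ given by the zero matrix. Concretely, its points are triples $(S,A,t)$, with $S$ symmetric and $A$ antisymmetric, for which $S+\sqrt t\,A$ satisfies \eqref{eq:Z}. Pulling back along $t=\pm s^2$ gives étale maps
\begin{equation}\label{eq:etale}
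Z_+\times\Gm\to\mathcal{Z},\qquad Z_-\times\Gm\to\mathcal{Z},
\end{equation}
which cover the real points with $t>0$ and $t<0$ respectively.

\begin{lem}\label{lem:family}
There are a real fivefold $Y$, a morphism $p:Y\to\A^1$ which is proper on real points, and a nonempty open set $B\subset\Gm$ with a section $v:B\to Y$, such that:
\begin{enumerate}
\item $p^{-1}(B)\setminus v(B)$ is smooth;
\item a Zariski neighbourhood of $v(B)$ in $Y$ is isomorphic over $B$ to a neighbourhood of $v(B)$ in $\mathcal{Z}$, compatibly with the sections;
\item only finitely many real points of $Y$ lie outside $p^{-1}(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
The generic fibre of $\mathcal{Z}$ is an affine variety over $\R(t)$ with one singular point. Take a projective closure and resolve its singularities at infinity. Spreading out, we get a nonzero polynomial $\delta(t)$, divisible by $t$, and a closed subvariety $\overline{\mathcal{Z}}\subset\PP^n\times B$ over $B=\{\delta\neq0\}$, which contains $\mathcal{Z}|_B$ as an open set and is smooth outside $v(B)$.

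Let $w$ be the column of homogeneous coordinates. The open set $\{w^Tw\neq0\}$ of $\overline{\mathcal{Z}}$ contains every real point, and after shrinking $B$ it contains $v(B)$. The symmetric matrix
\[Q=\delta(t)\,\frac{ww^T}{w^Tw}\]
embeds this open set as a closed subvariety of an affine space over $B$. Let $Y$ be its closure in the same affine space over $\A^1$. The identity $\operatorname{tr}(Q^2)=\delta(t)^2$ holds on $Y$. It shows that $p$ is proper on real points, and that there is at most one real point over each root of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $Y$ as in Lemma \ref{lem:family}. Its smooth locus is its own small resolution. By \eqref{eq:etale}, each real point $v(t)$ has an étale neighbourhood which is open in $Z_\pm\times\Gm$, the sign being that of $t$, and $f_\pm\times\mathrm{id}$ provides a small resolution there.

Let $K$ be a complex whose stalks over $B(\R)$ are the cohomology groups of the real fibres of these resolutions. These stalks are one-dimensional away from the section, and by Theorem \ref{thm:forms},
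\[\chi(K_{v(t)})=\begin{cases}1&\text{if }t<0,\\0&\text{if }t>0.\end{cases}\]
By Corollary \ref{cor:parity}, $K$ is not self-dual. If a theory satisfies (L) and (S), then $\I(Y)$ is such a complex, so (D) fails. For $d>5$ the same argument applies to $Y\times\A^{d-5}\to\A^{d-4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cobordism}]
For general $t$, the compact set $Y_t(\R)$ is smooth except at $v(t)$, where it is locally isomorphic to $Z_\pm(\R)$. Gluing in $f_\pm$ near this point gives a closed analytic manifold $N_t$. Its Euler characteristic is $\chi(Y_t(\R))$ for $t<0$, and $\chi(Y_t(\R))-1$ for $t>0$. We saw in the proof of Corollary \ref{cor:parity} that $\chi(Y_t(\R))$ has generically constant parity.
\end{proof}

\section{Further examples and applications}\label{sec:examples}

\subsection{Birational homeomorphisms}
We begin with a way to collapse a family of curves on a surface. Let $P\subset\PP^n$ be a smooth, geometrically irreducible real projective surface, with homogeneous coordinates $w$. Let $\ell_t=\ell'+t\ell''$ be a pencil of linear forms with no fixed curve on $P$, and let $\rho$ be a positive definite quadratic form. In the product of $\A^1$ with the projective cone over $P$, with coordinates $[z:w]$, consider the threefold
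\[Y=\{z\,\ell_t(w)=\rho(w)\}\]
with its reduced structure. It is proper over $\A^1$, with a section $v$ given by the vertex $w=0$. Projection from the vertex identifies the open set $\{\rho\neq0\}$ of $Y$ with
\[U=\{\rho\,\ell_t\neq0\}\subset P\times\A^1.\]
The complement of $U$ in $Y$ has dimension at most two, so $Y$ is irreducible. As $\rho$ is definite,
\[Y(\R)=U(\R)\sqcup v(\R).\]
The inverse of the projection is $w\mapsto[\rho(w):\ell_t(w)w]$, which is defined wherever $\rho\neq0$. Resolving its indeterminacy gives a proper birational map $X\to Y$, with $X$ smooth and quasi-projective, and isomorphic to $P\times\A^1$ over $\{\rho\neq0\}$. In particular $X(\R)=P(\R)\times\R$, and the real fibre over $v(t)$ is the real locus of the curve $\ell_t=0$.

We use two instances of this construction:
\begin{enumerate}
\item $P_1=\PP^2$ in its Veronese embedding, with coordinates $[x:y:u]$ on the plane and $\ell_t=x^2-ty^2$, and with any $\rho$;
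\item $P_2=\{w_0^2+w_1^2=w_2w_3\}\subset\PP^3$, with $\ell_t=w_2-tw_3$ and $\rho=2w_0^2+w_1^2+w_2^2+w_3^2$.
\end{enumerate}
The coordinate $\tau=(w_0+iw_1)/w_3$ identifies $P_2(\R)$ with the Riemann sphere, and the curve $\ell_t=0$ with $|\tau|^2=t$. We write $X_j,Y_j,U_j$ for the resulting varieties, and add a superscript $\pm$ for their pullbacks along the étale maps $\Gm\to\A^1$, $t=\pm s^2$.

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Suppose that a theory in dimension three has the four properties. By (N) and (L), the complex $\I(Y_j)$ is the constant sheaf on $U_j(\R)$. By (D) and Corollary \ref{cor:parity}, each of the two functions
\[e_j(t)=\chi(\I(Y_j)_{v(t)})\bmod 2\]
is constant for general $t$. By (L) we may compute them on $Y_j^\pm$. The following three statements give a contradiction.

\emph{We have $e_1(t)=1$ for $t<0$.} The curve $x^2+s^2y^2=0$ has exactly one real point. So $X_1^-\to Y_1^-$ is a birational homeomorphism with smooth source, and $\I(Y_1^-)$ is the constant sheaf by (N) and (H).

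\emph{We have $e_2(t)=0$ for $t<0$.} The curve $|\tau|^2=-s^2$ has no real points, so $X_2^-(\R)$ maps bijectively to $U_2^-(\R)$. The conjugate points $[1:\pm i:0:0]$ satisfy $\ell_t=0$ and $\rho\neq0$. They define a closed curve $C\cong\Gm\times_\R\CC$ in $X_2^-$, which maps to the vertex section. Pinch $X_2^-$ along the finite map $C\to\Gm$, as in \cite[Théorème 5.4]{Ferrand}. The result is a variety $X'$, proper and birational over $Y_2^-$, with normalisation $X_2^-$ and
\[X'(\R)=X_2^-(\R)\sqcup\Gm(\R).\]
The map $X'\to Y_2^-$ is a birational homeomorphism. By (N) and (H), the complex $\I(Y_2^-)$ is the pushforward of the constant sheaf from $X_2^-(\R)$, so its stalks vanish along the vertex section.

\emph{We have $e_1(t)=e_2(t)$ for $t>0$.} The functions
\[\theta=\frac{x-sy+iu}{x+sy},\qquad\theta=\frac{s+\tau}{s-\tau}\]
identify $U_1^+(\R)$ and $U_2^+(\R)$ respectively with $\{(\theta,s)\in\CC\times\R^\times:\re\theta\neq0\}$. The first is an affine chart of the plane, and the second is a Möbius transformation followed by stereographic projection. Hence they define a birational map $Y_1^+\dashrightarrow Y_2^+$ over $\Gm$, which is an isomorphism between Zariski neighbourhoods of $U_1^+(\R)$ and $U_2^+(\R)$. Let $\Gamma$ be the closure of its graph. If one coordinate of a real point of $\Gamma$ lies in $U_j^+$, then the point lies on the graph. Any other real point is a pair of vertices, and for each $s$ this pair does lie on $\Gamma$, as the limit when $\theta\to0$. So both projections $\Gamma\to Y_j^+$ are birational homeomorphisms, and (H) applies.

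For $d>3$ we multiply every variety in the argument, including the base, by $\A^{d-3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Hone}]
Both complexes are self-dual by \cite{Hone}. They satisfy (N) by \cite[Proposition 4.5]{Hone}, since $\mathscr{E}$ is a summand of $\mathscr{E}_{num}$, which is a summand of the pushforward from any resolution. By Theorem \ref{thm:birational} it remains to check (H).

Let $Y'\to Y$ be a birational homeomorphism, and let $X\to Y'$ be proper and birational with $X$ smooth. We identify $Y'(\R)$ with $Y(\R)$. For either variety, $\mathscr{E}$ is the sum of those indecomposable summands of the pushforward of $\one_{X(\R)}$ whose support has dimension $d$. This gives (H) for $\mathscr{E}$.

The definition of $\mathscr{E}_{num}$ involves, in addition, the image of the real cycle class map on $d$-cycles of the fibre product. The closed subscheme $X\times_{Y'}X$ of $X\times_YX$ contains all of its real points. A subvariety with nonzero real cycle class has Zariski dense real points, so it lies in this subscheme. The two images therefore coincide.
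\end{proof}

\subsection{Birational resolutions in low dimensions}
In this subsection all resolutions are proper and birational. We use Kashiwara's self-dual t-structure \cite[\S5]{Kashiwara}, whose truncations are those of the two middle perversities \cite{BBD}. It is indexed by $c\in\frac12\Z$, with
\[D^{\leq c}=\{K:\dim\supp\mathcal{H}^iK\leq2(c-i)\text{ for all }i\},\qquad D^{\geq c}=\D(D^{\leq-c}).\]
The cohomology functor $\Pi=\tau^{\leq d/2}\tau^{\geq d/2}$ is additive, commutes with $K\mapsto\D K[-d]$ and with étale pullback, and does not enlarge supports. Self-dual complexes lying between the two middle perversities were studied by Banagl \cite{Banagl}.

A local system in degree $i$ on a manifold of dimension $e$ has degree $i+e/2$ for this t-structure. Looking at a general point of the support gives two facts.
\begin{enumerate}
\item[(a)] If $\dim\supp Q\leq d-3$, then $\Pi Q$ is zero for $d\leq3$, and is a sum of skyscrapers for $d=4$.
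\item[(b)] If $\pi:X\to Y$ is small, then $\Pi\pi_*\one\cong\pi_*\one$, and $\pi_*\one$ has no nonzero summand with support of dimension $e<d$.
\end{enumerate}
For the last assertion, smallness puts such a summand generically in degrees $i<(d-e)/2$, and self-duality of $\pi_*\one$ puts it in degrees $i>(d-e)/2$.

\begin{proof}[Proof of Proposition \ref{prop:low}]
Call a resolution $f:W\to Y$ \emph{good} if, over the local ring of each point of codimension two, it is the minimal resolution of the normalisation \cite[\S27]{Lipman}. The normalisation has finitely many singular points of codimension two. Spreading out the blowups which minimally resolve them, and then resolving the remaining singularities, produces a good resolution. Goodness is preserved by étale base change, since minimality means that the canonical class is relatively nef.

For good $f$, let $\I(Y)$ be $\Pi f_*\one$, with all skyscraper summands discarded if $d=4$. This is well defined by the Krull-Schmidt property, and it satisfies (D). The number of skyscraper summands of a complex $K$ at $y$ is the rank of $H^*(i_y^!K)\to H^*(i_y^*K)$, so discarding them commutes with étale pullback. It remains to show that $\I(Y)$ is independent of $f$, which gives (L), and to check (S).

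Let $\pi:X\to Y$ be a resolution which is either good or small. By minimality, $X\dashrightarrow W$ is a morphism over the complement of a closed set $T\subset Y$ of codimension at least three. If $\pi$ is good, we may choose $T$ so that it is an isomorphism there. Choose a resolution $h$ dominating both, and equal to $\pi$ over $Y\setminus T$. By \cite[Corollary 2.11]{Hone}, the constant sheaf splits off the pushforward along a proper birational map of smooth real varieties. Therefore
\[\pi_*\one\oplus Q_1\cong h_*\one\cong f_*\one\oplus Q_2,\]
with $Q_1$ supported on $T(\R)$. Away from $T$, the complex $Q_2$ is a summand of $\pi_*\one$ with support of dimension less than $d$. It vanishes there by the choice of $T$ if $\pi$ is good, and by (b) if $\pi$ is small. By (a), the complexes $\Pi\pi_*\one$ and $\Pi f_*\one$ are isomorphic, up to skyscraper summands when $d=4$. This proves independence of $f$, and together with (b) it proves (S).
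\end{proof}

\subsection{Gradings on van Hamel's groups}
Let $g$ generate a group of order three. Its representations over $\F_2$ are semisimple, and there is one nontrivial irreducible, which has dimension two and is self-dual. We write $\mu(M)$ for its multiplicity in $M$. Equivalently, $\mu(M)$ is the dimension of $(g+g^2)M$ over $\F_4=\F_2[g]/(1+g+g^2)$.

A decomposition as in Theorem \ref{thm:vH} would make $\mu(\mathscr{V}(Y))$ even, since $i\mapsto3-i$ has no fixed integer. We will construct $Y$ for which this number is odd.

\begin{lem}\label{lem:smith}
If $g$ acts on a real projective variety $Y$, then
\[\mu(\mathscr{V}(Y))\equiv\mu(IH^*(Y(\CC),\F_2))\pmod 2.\]
\end{lem}

\begin{proof}
The Gysin sequence
\[\cdots\to IH^{i-1}_{C_2}\xrightarrow{\ \eta\ }IH^i_{C_2}\to IH^i\to IH^i_{C_2}\xrightarrow{\ \eta\ }\cdots\]
is $g$-equivariant. It shows that $(g+g^2)IH^*_{C_2}$ is a finitely generated graded $\F_4[\eta]$-module. Write this as a sum of $a$ free modules of rank one and $b$ nonzero modules of the form $\F_4[\eta]/\eta^k$. Setting $\eta=1$ gives $\mu(\mathscr{V}(Y))=a$. The cokernel and kernel of $\eta$ have dimensions $a+b$ and $b$, so $\mu(IH^*)=a+2b$.
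\end{proof}

\begin{lem}\label{lem:abelian}
There is a real abelian surface $A$ with an automorphism $g$ satisfying $1+g+g^2=0$, and a very ample $g$-equivariant line bundle $L$ on $A$, such that the alternating form $c_1(L)$ has rank two modulo two.
\end{lem}

\begin{proof}
Let $\mathcal{O}=\Z[e^{2\pi i/3}]$. The forms
\[(x,x')=2\re(\bar xx'),\qquad\langle x,x'\rangle=\tfrac{2}{\sqrt3}\im(\bar xx')\]
are integral on $\mathcal{O}$ and congruent modulo two, and the second is unimodular. On $\Lambda=\mathcal{O}\oplus\mathcal{O}$, let $g$ be multiplication by $e^{2\pi i/3}$, let $\sigma$ swap the summands, and set
\[E(x\oplus y,x'\oplus y')=\langle x,x'\rangle-\langle y,y'\rangle+(x,y')-(y,x').\]
This form is alternating and $g$-invariant, and $\sigma^*E=-E$. Modulo two it is $\langle x+y,x'+y'\rangle$, which has rank two.

The eigenspaces $W^\pm$ of $\sigma$ on $W=\Lambda\otimes\R$ are isotropic for $E$. They are paired perfectly, since $E(x\oplus x,x\oplus-x)=-4|x|^2$. Fix a $g$-invariant inner product $\beta$ on $W^+$. Define $J:W^+\to W^-$ by $E(Ju,u')=\beta(u,u')$, and extend $J$ to $W$ by $J^2=-1$. Then $J$ commutes with $g$, anticommutes with $\sigma$, and preserves $E$. For $w=u+Ju'$ with $u,u'\in W^+$, we have
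\[E(Jw,w)=\beta(u,u)+\beta(u',u').\]
So $E$ is a Riemann form on the complex torus $(W,J)/\Lambda$. The antiholomorphic involution $\sigma$ makes this torus a real abelian surface $A$, on which $g$ acts.

By the Appell-Humbert theorem \cite[\S2.2]{BL}, line bundles with Chern class $E$ correspond to semicharacters of $\Lambda$. Choose a basis of $\Lambda$ which is permuted by $\sigma$. The semicharacter equal to $1$ on this basis takes values in $\{\pm1\}$ and is $\sigma$-invariant. The corresponding line bundle $L_0$ is thus isomorphic to its conjugate, and it descends to $\R$ because $A$ has a real point. Finally, $L=L_0\otimes g^*L_0\otimes(g^2)^*L_0$ is equivariant and has Chern class $3E$. It is very ample by the theorem of Lefschetz \cite[\S4.5]{BL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vH}]
Let $Y$ be the projective cone over $A$ in the embedding given by $L$. It carries an action of $g$, and the complement $Y^\circ$ of its vertex is the total space of $L$. All cohomology below is that of complex points, with coefficients in $\F_2$.

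As the singularity is isolated, $IH^i(Y)$ is $H^i(Y^\circ)$ for $i<3$, is $H^i_c(Y^\circ)$ for $i>3$, and is the image of $H^3_c(Y^\circ)\to H^3(Y^\circ)$ for $i=3$. The groups in degrees $i$ and $6-i$ are dual, so only $IH^3(Y)$ contributes to the parity of $\mu$. By the Thom isomorphism, this group is the image of
\[c_1(L):H^1(A)\to H^3(A).\]
In the exterior algebra $H^*(A)$ we have $c_1(L)=\alpha_1\wedge\alpha_2$ with $\alpha_1,\alpha_2$ independent, by Lemma \ref{lem:abelian}. The image is therefore isomorphic to $H^1(A)/\langle\alpha_1,\alpha_2\rangle$, which has dimension two. It is killed by $1+g+g^2$, so $\mu(IH^3(Y))=1$. By Lemma \ref{lem:smith}, $\mu(\mathscr{V}(Y))$ is odd.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem \ref{thm:main} uses one resolution which is not birational, and Theorem \ref{thm:birational} uses birational maps whose source is singular. Proposition \ref{prop:low} shows that up to dimension four there is no obstruction without some such input.

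\begin{question}
For $d\geq5$, is there a theory which satisfies (D) and (L), and satisfies (S) for those small resolutions which are proper birational morphisms?
\end{question}

Such a theory would have to violate (H). By Corollary \ref{cor:parity}, it would also give a positive answer to the following question, which makes no reference to sheaves.

\begin{question}
Suppose that two general real members of an irreducible family of isolated singularities have birational resolutions which are small on real points. Do the real exceptional fibres have Euler characteristics of the same parity?
\end{question}

Finally, we do not know the first dimension in which the obstruction of Theorem \ref{thm:main} occurs.

\begin{question}
Does Theorem \ref{thm:main} hold for $d=3$ or $d=4$?
\end{question}

\end{document}
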